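\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\B}{\mathbb{F}_2}
\newcommand{\G}{\mathscr{G}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\hold}{\mathrm{hold}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{questions}{Questions}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmbb}{Theorem B'}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\begin{document}
\title{Arbitrary attractors without local negative cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruet proved that Boolean networks without local negative cycle may have cyclic attractors, and asked whether an and-net with an attractive cycle must have a local negative cycle. We give a counter-example of dimension $12$, which moreover has no other attractor. We then show that, up to projection, the absence of local negative cycles does not restrict attractors at all. Every network of dimension $n$ is simulated, attractor for attractor, by a network of dimension $n+\lceil\log_2n\rceil+7$ whose local cycles are positive and have length at most $2$. The dimension is optimal up to an additive constant, and the length is optimal. Every network is also simulated by an and-net without local negative cycle, with two inputs per component and with dimension linear in the size of a circuit for the network.
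\end{abstract}

\section{Introduction}

The asynchronous dynamics of a Boolean network $f:\B^n\to\B^n$ changes one coordinate at a time, towards the value prescribed by $f$. Its attractors are either fixed points or cyclic attractors. In models of gene regulation the latter represent sustained oscillations, which Thomas \cite{Tho81} attributed to negative feedback.

Feedback can be read off the signed interaction graph $\G(f)(x)$ at a single state $x$, or off the union $\G(f)$ of these graphs. Cycles of the first kind are called local. Without local cycles there is exactly one fixed point \cite{SD05}, and without local positive cycles there is at most one \cite{RRT08}. A cyclic attractor requires a negative cycle in $\G(f)$ \cite{Ric10}, but this cycle need not be local. Ruet \cite{Rue17} showed this with two separate examples: an and-net without fixed point, and a general network with an attractive cycle of length $2n$. Later work established that $6$ is the least dimension of a general counter-example \cite{Ton19,FK18,TFC19}. These examples leave three matters unsettled, of which the first is posed as an open problem in \cite{Rue17}.

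\begin{questions}
\leavevmode
\begin{enumerate}
\item Must an and-net with an attractive cycle have a local negative cycle?
\item Which attractors can occur without local negative cycle, in general networks and in and-nets?
\item If all local cycles are positive, how short must they be to exclude cyclic attractors?
\end{enumerate}
\end{questions}

Theorem A answers Question 1 in the negative. Its proof, in Section \ref{sec:first}, adds four edges to Ruet's and-net.

Theorems B and C answer Question 2: up to projection, any family of attractors can occur. Section \ref{sec:second} treats general networks, by means of a six-component clock that separates reading a state from modifying it. It also produces attractive cycles through a constant fraction of all states (Theorem B'). Section \ref{sec:third} treats and-nets, by means of a wire that transmits a value although no local path crosses it.

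Theorem D, proved in Section \ref{sec:addition}, shows that the bounds of Theorem B are sharp. With Theorem B it answers Question 3: length $1$ excludes cyclic attractors, and length $2$ excludes nothing.

\section{Definitions and statement of results}

We use the notation of \cite{Rue17}. In particular $e^1,\ldots,e^n$ is the canonical basis of $\B^n$, and $e^I=\sum_{i\in I}e^i$.

\subsection{Boolean networks}

Let $f:\B^n\to\B^n$. We call $f_i(x)$ the \emph{target} of component $i$ at $x$. If it differs from $x_i$, then $i$ is a \emph{degree of freedom} of $x$, and $x\to x+e^i$ is a \emph{move}. The moves form the directed graph $\Gamma(f)$, whose walks are the \emph{trajectories}. To \emph{update} a component is to replace its value by its target, which is either a move or no change. A trajectory is \emph{deterministic} if each of its states, except possibly the last, has exactly one degree of freedom.

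An \emph{attractor} is a terminal strongly connected component of $\Gamma(f)$. It is \emph{cyclic} unless it consists of a fixed point. It is an \emph{attractive cycle} if each of its states has exactly one degree of freedom. An attractive cycle is \emph{antipodal} if it has length $2n$ and each half of it changes every coordinate once.

\subsection{Interaction graphs}

The graph $\G(f)(x)$ has vertices $1,\ldots,n$, and an edge $j\to i$ whenever $f_i(x)\neq f_i(x+e^j)$. The sign of this edge is $(-1)^{x_j+f_i(x)}$. Paths and cycles are elementary, their sign is the product of the signs of their edges, and they are \emph{local} if they lie in some $\G(f)(x)$. A \emph{loop} is a cycle of length $1$. Multiplying the signs along a cycle gives the following known fact \cite{Rue16}.

\begin{lemma}\label{lem:sign}
A cycle of $\G(f)(x)$ is negative if and only if it contains an odd number of degrees of freedom of $x$.
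\end{lemma}

\subsection{And-nets}

In an \emph{and-net}, each $f_i$ is a conjunction of literals on distinct variables, the \emph{inputs} of $i$. It is convenient to allow disjunctions of literals too. If $I$ is the set of disjunctive components, then $x\mapsto f(x+e^I)+e^I$ is an and-net with the same inputs. Translation by $e^I$ preserves moves and unsigned local graphs, hence also the signs of local cycles by Lemma \ref{lem:sign}. We therefore use both kinds of components when constructing and-nets, and write $u\leftarrow\varphi$ to say that component $u$ has target $\varphi$.

If $j$ is an input of $i$, the edge $j\to i$ belongs to $\G(f)(x)$ exactly when the other literals of $f_i$ are all true at $x$ (for a conjunction) or all false at $x$ (for a disjunction). It is negative exactly when $j$ occurs negated.

\subsection{Simulation}

Let $f:\B^n\to\B^n$ and $g:\B^N\to\B^N$, with $N\geqslant n$. Let $\pi$ be the projection of $\B^N$ on the first $n$ coordinates.

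\begin{definition}
The network $g$ \emph{simulates} $f$ if:
\begin{itemize}
\item[(S1)] $A\mapsto\pi(A)$ is a bijection from the attractors of $g$ to those of $f$;
\item[(S2)] for each attractor $A$ of $g$, the projections of the moves in $A$ that change $\pi$ are exactly the moves of $f$ in $\pi(A)$;
\item[(S3)] $A$ is a fixed point if and only if $\pi(A)$ is, and $A$ is an attractive cycle if and only if $\pi(A)$ is.
\end{itemize}
\end{definition}

Both of our simulations rest on the same criterion.

\begin{lemma}\label{lem:crit}
Suppose that $\iota:\B^n\to\B^N$ satisfies $\pi(\iota(x))=x$ and the following conditions.
\begin{itemize}
\item[(C1)] Every state of $g$ has a trajectory to some $\iota(x)$.
\item[(C2)] Every move of a trajectory starting from some $\iota(x)$ either preserves $\pi$ or projects to a move of $f$.
\item[(C3)] For each move $x\to x'$ of $f$, there is a trajectory from $\iota(x)$ to $\iota(x')$ along which $\pi$ changes only once.
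\item[(C4)] If $x$ is fixed, so is $\iota(x)$. If $x$ lies on an attractive cycle, the trajectory in (C3) can be chosen deterministic.
\end{itemize}
Then $g$ simulates $f$.
\end{lemma}

\begin{proof}
For an attractor $D$ of $f$, let $A_D$ be the set of states reachable from $\iota(D)$. By (C2), $\pi(A_D)=D$. Each state of $A_D$ reaches some $\iota(x)$, necessarily with $x\in D$, and then reaches all of $\iota(D)$ by (C3). So $A_D$ is an attractor. Conversely, every attractor of $g$ contains some $\iota(x)$, and so meets some $\iota(D)$ by (C3). This proves (S1), and (S2) follows from (C2) and (C3).

By (C4), if $D$ is a fixed point or an attractive cycle, then so is $A_D$. If $A_D$ is a fixed point, then so is $D$. Finally, let $A_D$ be an attractive cycle. Then $D$ is not a fixed point. For $x\in D$, the first change of $\pi$ on a trajectory from $\iota(x)$ is uniquely determined. By (C3), $x$ has only one move.
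\end{proof}

\subsection{Statement of results}

The earlier results closest to ours are the following.

\begin{theorem}\label{th:known}
\leavevmode
\begin{enumerate}
\item A network with a cyclic attractor has a negative cycle in $\G(f)$ \cite{Ric10}.
\item An and-net with an antipodal attractive cycle has a local negative cycle \cite{Rue16}.
\item Some and-net of dimension $12$ has no local negative cycle and no fixed point \cite{Rue17}.
\item Networks with an antipodal attractive cycle and no local negative cycle exist for $n\geqslant7$ \cite{Rue17} and for $n=6$ \cite{TFC19}.
\item For $n\leqslant5$, a cyclic attractor requires a local negative cycle \cite{TFC19}.
\end{enumerate}
\end{theorem}

In a related direction, the asynchronous dynamics of any network without negative loop embeds in that of a monotone network of dimension $2n$ \cite{MRRS16}. By point 1, such an embedding cannot preserve cyclic attractors. We prove the following.

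\begin{thma}
There is an and-net of dimension $12$ without local negative cycle whose only attractor is an attractive cycle. In particular it has no fixed point.
\end{thma}

\begin{thmb}
Every Boolean network of dimension $n$ is simulated by a network of dimension $n+\lceil\log_2n\rceil+7$ whose local cycles are all positive and of length at most $2$.
\end{thmb}

\begin{thmbb}
For each $N\geqslant12$, there is a network of dimension $N$ without local negative cycle whose only attractor is an attractive cycle of length at least $\frac{3}{128}\,2^N$.
\end{thmbb}

\begin{thmc}
Every Boolean network of dimension $n$ computed by a circuit with $s$ gates of fan-in at most $2$ is simulated by an and-net of dimension $O(n+s)$, with at most two inputs per component, whose local cycles are all positive and of length at most $9$.
\end{thmc}

\begin{thmd}
\leavevmode
\begin{enumerate}
\item For each $n$, some network of dimension $n$ is not simulated by any network without local negative cycle of dimension less than $n+\log_2n-1$.
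\item If every local cycle of $f$ is a positive loop, then every state has a trajectory to a fixed point along which each coordinate changes at most once. In particular $f$ has no cyclic attractor.
\end{enumerate}
\end{thmd}

\section{First construction: An and-net with an attractive cycle}
\label{sec:first}

\subsection{Definition of the counter-example}

For $i\in\mathbb{Z}/4$, \emph{cell} $i$ consists of three components:
\begin{equation}\label{eq:A}
u_i\leftarrow\neg w_{i+1}\wedge\neg u_{i+2}\wedge\neg v_{i+2},\qquad
v_i\leftarrow u_i\vee w_i,\qquad
w_i\leftarrow u_i\wedge v_i.
\end{equation}
With $v_i\leftarrow u_i$ instead, this is Ruet's fixed-point-free and-net, up to renaming. There, $v_i$ and $w_i$ become degrees of freedom together when $u_i$ falls. The new edge $w_i\to v_i$ makes $v_i$ wait for $w_i$.

A cell is \emph{on} if all its components are $1$, and \emph{off} if they are all $0$. Let $\sigma_i$ be the state in which cell $i$ is on and the others are off. Starting from $\sigma_i$, change successively
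\[
u_{i+1},\ v_{i+1},\ w_{i+1},\ u_i,\ w_i,\ v_i.
\]
This leads to $\sigma_{i+1}$. Before the last move, the target of $u_{i+2}$ is $0$ because $v_i=1$, and that of $u_{i+3}$ is $0$ because $w_i\vee u_{i+1}=1$. So the target of $u_{i+1}$ is $1$, and that of $u_i$ is $\neg w_{i+1}$. Together with the rules for $v$ and $w$, this shows that the six moves form a deterministic trajectory. We obtain an attractive cycle of length $24$.

From any state, updating $w_i,v_i,w_i$ in this order gives all of cell $i$ the value of $u_i$. Do this in every cell. Updating $u_i,w_i,v_i,w_i$ then turns cell $i$ off if cell $i+1$ or cell $i+2$ is on, and turns it on otherwise. Any two distinct cells can be written as $i,i+1$ or as $i,i+2$, so we can turn cells off until at most one is on. If none is on, we turn one on. Thus every state reaches some $\sigma_i$, and there is no other attractor.

\subsection{No local negative cycle}

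Edges inside cells are positive, and edges between cells are negative. An edge entering cell $i$ ends at $u_i$ and comes from cell $i+1$ or $i+2$. A cycle therefore visits each cell at most once, and a negative cycle visits exactly three cells. Its three steps belong to $\{-1,2\}$ and sum to $0$ modulo $4$, so two of them equal $-1$. Hence it contains edges $w_{i+2}\to u_{i+1}$ and $w_{i+1}\to u_i$ for some $i$.

The edge $w_{i+1}\to u_i$ is present only at states where $u_{i+2}=v_{i+2}=0$. At such states no edge enters $w_{i+2}$. The cycle is therefore not local, and Theorem A is proved.

\section{Second construction: Simulation by a clocked network}
\label{sec:second}

\subsection{The clock}

For $t\in\B^3$, let $M(t)$ be the majority value of its coordinates. Define three networks on $\B^3$:
\begin{align*}
\up(t)&=(1,\ t_1\vee t_2,\ t_2\vee t_3),\\
\down(t)&=(0,\ t_1\wedge t_2,\ t_2\wedge t_3),\\
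\hold(t)&=(M(t),M(t),M(t)).
\end{align*}
They have the following properties.
\begin{itemize}
\item[(T1)] If $M(t)=1$ then $\up(t)=\hold(t)$. If $M(t)=0$ then $\down(t)=\hold(t)$.
\item[(T2)] Their local cycles are positive and have length at most $2$.
\item[(T3)] Updating $t_1,t_2,t_3$ in order leads from any state to $111$ under $\up$, to $000$ under $\down$, and to one of these two under $\hold$. The trajectories $000,100,110,111$ of $\up$ and $111,011,001,000$ of $\down$ are deterministic.
\end{itemize}
For (T2), note that the three maps are monotone, and that the only cycles of $\up$ and $\down$ are loops. Under $\hold$, a coordinate has an outgoing edge only if the other two differ, and this is true of at most two coordinates.

The clock will consist of two such triples. It is a deterministic variant of the six-dimensional examples of Tonello \cite{Ton19} and of Faur\'e and Kaji \cite{FK18}, which encode a multivalued example from \cite{Ric10}. Alternating a reading phase with a writing phase is the usual master--slave principle of circuit design.

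\subsection{Definition of the simulating network}

A \emph{command} is a network $F$ such that $F\circ F=F$, every state has at most one degree of freedom, and every local cycle is a positive loop. The identity is a command.

\begin{proposition}\label{prop:clock}
Let $(F_c)_{c\in\B^k}$ be commands on $\B^n$ such that $\Gamma(f)$ is the union of the graphs $\Gamma(F_c)$. Then $f$ is simulated by a network of dimension $n+k+6$ whose local cycles are positive and of length at most $2$.
\end{proposition}

Call a state of $f$ \emph{simple} if it has one degree of freedom, and \emph{branching} if it has several. For simple $x$, choose $\gamma(x)\in\B^k$ with $F_{\gamma(x)}(x)\neq x$. For all other $x$, put $\gamma(x)=0$. Define $g$ on the four \emph{blocks} $(x,c,a,b)\in\B^n\times\B^k\times\B^3\times\B^3$ by
\begin{align*}
x&\leftarrow\begin{cases}F_c(x)&\text{if }b=111,\\ x&\text{otherwise,}\end{cases}\\
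c_j&\leftarrow\begin{cases}a_1&\text{if $b=000$ and $x$ is branching,}\\
\gamma_j(x)&\text{if $b=000$, $x$ is not branching, and $c_l=\gamma_l(x)$ for all $l<j$,}\\
c_j&\text{otherwise,}\end{cases}\\
a&\leftarrow\begin{cases}\up(a)&\text{if $b=000$, and $x$ is branching or is simple with $c=\gamma(x)$,}\\
\down(a)&\text{if $b=111$ and $F_c(x)=x$,}\\
\hold(a)&\text{otherwise,}\end{cases}\\
b&\leftarrow\begin{cases}\up(b)&\text{if }a=111,\\ \down(b)&\text{if }a=000,\\ \hold(b)&\text{otherwise.}\end{cases}
\end{align*}
So a command is selected while $b=000$, and executed while $b=111$.

\subsection{Local cycles}

Fix a state $(x,c,a,b)$. Its local graph depends only on the values of $g$ at this state and at its neighbors.

If $M(b)=0$, then $b\neq111$ at all these states. Hence the only edges ending in block $x$ are loops. Moreover $a$ follows $\up$ or $\hold$, so by (T1) it receives an edge from another block only if $M(a)=0$. Symmetrically, if $M(b)=1$, then the only edges ending in block $c$ are loops, and $a$ receives an edge from another block only if $M(a)=1$.

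Thus an edge can enter block $a$ from outside only if $M(a)=M(b)$. By the same reasoning, an edge can enter block $b$ from outside only if $M(a)\neq M(b)$, and it then comes from $a$. A cycle meeting $b$ and another block would need both kinds of edges. So a cycle meeting $b$ lies inside $b$.

Now consider a cycle of length at least $2$ avoiding $b$. If $M(b)=1$, it also avoids $c$. Since the target of $x$ does not depend on $a$, it lies in one block. If $M(b)=0$, it avoids $x$. When $x$ is branching there is no edge from $c$ to $a$, and otherwise there is no edge from $a$ to $c$. Again the cycle lies in one block.

It remains to look at each block with the others held constant. Block $x$ follows a command. Blocks $a$ and $b$ are covered by (T2). In block $c$, the target of $c_j$ depends only on $c_1,\ldots,c_j$ and is nondecreasing in $c_j$, so the only cycles are positive loops. All local cycles of $g$ are therefore positive and of length at most $2$.

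\subsection{Dynamics}

We apply Lemma \ref{lem:crit} with $\iota(x)=(x,\gamma(x),000,000)$. Condition (C2) holds because every move in block $x$ is a move of some $F_c$.

For (C1), update the coordinates of $a$ in order, then those of $b$. By (T3), we get $a=b\in\{000,111\}$. If $a=b=111$, make the move of $F_c$ at $x$, if there is one. Now $F_c(x)=x$, so $a$ and then $b$ can be brought down to $000$. Once $a=b=000$, updating $c_1,\ldots,c_k$ gives $c=\gamma(x)$.

For (C3), let $x\to x'$ be a move of $f$. From $\iota(x)$, raise $a$ to $111$. If $x$ is simple, then $F_c(x)=x'$ already. If $x$ is branching, then $c=0$ and every $c_j$ has target $1$, so $c$ can be brought to a word with $F_c(x)=x'$. Next raise $b$, move $x$ to $x'$, lower $a$, lower $b$, and update $c_1,\ldots,c_k$. This leads to $\iota(x')$.

For (C4), the definition of $g$ shows that $\iota(x)$ is fixed when $x$ is. Suppose that $x$ and $x'$ are simple. While $a$ rises or falls, $b$ is stable, $c$ is correct or frozen, and $x$ is frozen or fixed by $F_c$. While $b$ is strictly between $000$ and $111$, the blocks $x$ and $c$ are frozen and $a$ holds its value. On reaching $b=111$, block $a$ waits for the single move of $x$. On returning to $b=000$, it waits for $c=\gamma(x')$, and only the first incorrect coordinate of $c$ can move. So the trajectory is deterministic, and Proposition \ref{prop:clock} is proved.

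\subsection{Choice of commands}

\begin{proof}[Proof of Theorem B]
For $1\leqslant i\leqslant n$ and $\alpha\in\B$, let $F_{i,\alpha}$ be the network whose moves are the moves of $f$ that set coordinate $i$ to $\alpha$. In its local graphs, every edge other than a loop ends at $i$, so the only cycles are loops. A negative loop would require opposite moves between two states, so all loops are positive. Thus $F_{i,\alpha}$ is a command. Apply Proposition \ref{prop:clock} with $k=\lceil\log_2n\rceil+1$, assigning the identity to unused words $c$.
\end{proof}

\begin{proof}[Proof of Theorem B']
Let $n=N-9$, and let $\mu(x)=\min\{i:x_i=1\}$, with $\mu(0)=\infty$. Let $f$ be the reflected Gray code. It changes coordinate $1$ at states of even weight, and coordinate $\min(\mu(x)+1,n)$ at states of odd weight. The graph $\Gamma(f)$ is a Hamiltonian cycle of $\B^n$.

Let $F'_\alpha$ have as moves the moves of $f$ that set one of the coordinates $2,\ldots,n-1$ to $\alpha$. These go from odd to even weight, so $F'_\alpha\circ F'_\alpha=F'_\alpha$ and there is no negative loop. An edge $i\to l$ of $\G(F'_\alpha)(x)$ with $i\neq l$ requires $l=\mu(x)+1$ or $l=\mu(x+e^i)+1$. If $i\leqslant\mu(x)$, this gives $l>i$. If $i>\mu(x)$, it gives $l=\mu(x)+1$. A cycle of length at least $2$ contains a decreasing edge, and so passes through $\mu(x)+1$. But this vertex has no outgoing edge except a loop. Hence $F'_\alpha$ is a command.

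The six commands $F_{1,\alpha},F_{n,\alpha},F'_\alpha$ cover $\Gamma(f)$, so Proposition \ref{prop:clock} applies with $k=3$. The only attractor of $g$ is an attractive cycle, and above each $x$ it passes through twelve values of $(a,b)$. Its length is at least $12\cdot2^{N-9}$.
\end{proof}

\section{Third construction: Simulation by and-nets}
\label{sec:third}

To prove Theorem C, we first cut the network \eqref{eq:A} open to make a wire that no local path crosses. We then build an and-net that simulates $f$ without regard to cycles, and insert wires into it. The latches, handshakes and mutual exclusion used in the second step are standard devices of asynchronous circuits, a subject going back to \cite{MB59}.

\subsection{A wire without local path}

A \emph{module} has two external inputs $p,q$ and the following $18$ components, where $i\in\mathbb{Z}/4$:
\begin{align*}
t_0&\leftarrow\neg w_1\wedge\neg v_2, & u_0&\leftarrow t_0\wedge\neg u_2, & v_i&\leftarrow u_i\vee w_i,\\
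t_1&\leftarrow p\wedge\neg v_3, & u_1&\leftarrow t_1\wedge\neg u_3, & w_i&\leftarrow u_i\wedge v_i,\\
t_2&\leftarrow\neg w_3\wedge\neg v_0, & u_2&\leftarrow t_2\wedge\neg u_0, & o&\leftarrow\neg w_2\wedge\neg v_3,\\
t_3&\leftarrow\neg w_0\wedge\neg v_1, & r&\leftarrow t_3\wedge\neg u_1, & u_3&\leftarrow r\wedge q.
\end{align*}
Cell $i$ now consists of $t_i,u_i,v_i,w_i$, together with $r$ when $i=3$. In the state $\rho_0$, only cell $0$ is on and $o=1$. In the state $\rho_1$, only cells $1$ and $2$ are on and $o=0$. The remaining cells are off in both cases.

\begin{lemma}\label{lem:moddyn}
Hold $p$ and $q$ constant.
\begin{enumerate}
\item The state $\rho_p$ is fixed, whatever the value of $q$.
\item If $p\vee q=1$, there is a deterministic trajectory from $\rho_{\neg p}$ to $\rho_p$ in which $o$ changes only at the last move.
\item If $p\vee q=1$, every state has a trajectory to $\rho_p$.
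\end{enumerate}
\end{lemma}

The verification is given in Appendix \ref{app:module}.

\begin{lemma}\label{lem:modloc}
Fix a state of a network containing a module, and consider its local graph.
\begin{enumerate}
\item Every cycle inside the module is positive and has length at most $9$.
\item No path that starts with $p\to t_1$ and stays in the module reaches $w_2$. If such a path reaches $o$, then $w_2=0$ and $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that a path or cycle enters $t_i$ from $w_{i+1}$ or from $p$, and continues to $u_i$. Then $v_{i+2}=u_{i+2}=0$, so no edge enters $w_{i+2}$.
\end{itemize}

A cycle that is not contained in a cell passes through $u_i$ at each visit to cell $i$, and so visits it at most once. Edges inside cells are positive, and edges between cells are negative. The latter follow the arcs
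\[
1\to0,\quad 0\to3,\quad 3\to2,\quad 0\leftrightarrow2,\quad 1\leftrightarrow3.
\]
Apart from two $2$-cycles, these arcs form only the cycles $1\to0\to3\to1$ and $0\to3\to2\to0$. They are excluded by $(*)$, with $i=3$ and $i=2$ respectively. A local cycle thus meets at most two cells, and point 1 follows.

For a path as in point 2, $(*)$ with $i=1$ shows that $w_3$ is not reached. The path can therefore enter the union of cells $0$ and $2$ only through $w_1\to t_0$. Then $(*)$ with $i=0$ shows that $w_2$ is not reached. A path to $o$ must consequently use the edges $r\to u_3$ and $v_3\to o$. These require $q=1$ and $w_2=0$.
\end{proof}

A \emph{wire} consists of two modules. In the first, $p$ is the \emph{input} of the wire and $q$ is the constant $1$. In the second, $p$ and $q$ are respectively the components $o$ and $w_2$ of the first. The \emph{output} of the wire is the component $o$ of the second module. Put $\omega_0=(\rho_0,\rho_1)$ and $\omega_1=(\rho_1,\rho_0)$, so that the output in state $\omega_\alpha$ is $\alpha$.

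\begin{lemma}\label{lem:wire}
\leavevmode
\begin{enumerate}
\item If the input is held at $\alpha$, then $\omega_\alpha$ is fixed and is reachable from every state. It is reached from $\omega_{\neg\alpha}$ by a deterministic trajectory in which the output changes only at the last move.
\item The local cycles inside a wire are positive and have length at most $9$. No local path crosses the wire from its input to its output.
\end{enumerate}
\end{lemma}

\begin{proof}
When the first module is at $\rho_0$ or $\rho_1$, the inputs $(p,q)$ of the second are $(1,0)$ or $(0,1)$ respectively. Point 1 follows by applying Lemma \ref{lem:moddyn} to the two modules in turn. Note that the second module remains stable until the first changes $o$, even if $w_2$ changes earlier.

No edge goes from the second module to the first, so the claim on cycles follows from Lemma \ref{lem:modloc}. By the same lemma, a local path crossing the wire must leave the first module through $o$, and this requires $w_2=0$ there. To reach the output it then needs $q=1$ in the second module. But this $q$ is the component $w_2$ of the first module.
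\end{proof}

\subsection{A sequential and-net}

Take a circuit for $f$. Add $O(n)$ gates so that it also computes $d_i=f_i(x)+x_i$ and $d'_i=\bigvee_{l>i}d_l$ for every $i$. List its inputs and gates as $z_1,\ldots,z_m$, with the inputs first and each gate after its arguments. Thus $m=O(n+s)$.

For $z\in\B^m$, write $x$ for its first $n$ coordinates. A gate is \emph{wrong} at $z$ if its value differs from the one computed from its arguments. Let $z(x)$ be the extension of $x$ with no wrong gate. Consider the following program, which ends at its first flip.
\begin{enumerate}
\item For $j=n+1,\ldots,m$: if gate $z_j$ is wrong, flip $z_j$.
\item For $i=1,\ldots,n$: if $d_i=1$ and $d'_i=0$, flip $z_i$; if $d_i=d'_i=1$, choose between flipping $z_i$ and going on.
\item Stop.
\end{enumerate}

Represent the program by a rooted acyclic graph with $O(m)$ nodes, of three kinds. A \emph{test} has two outgoing arcs, labelled $z_j$ and $\neg z_j$ for some $j$. A \emph{choice} has two unlabelled outgoing arcs. The \emph{sinks} are a node ``stop'' and one node for each literal $\ell$ on $z_1,\ldots,z_m$. The instruction ``flip $z_j$'' is a test of $z_j$ leading to the sink of whichever of $z_j,\neg z_j$ is false.

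A \emph{route} at $z$ is a path from the root to a sink whose labels are true at $z$. If $z\neq z(x)$, there is one route, and it corrects the first wrong gate. If $z=z(x)$ and $x$ is fixed, there is one route, and it stops. Otherwise the routes flip exactly the degrees of freedom of $x$, and they contain no choice when $x$ is simple.

Define a network $h$ with a component $[\nu]$ for each node, a component $[\varepsilon]$ for each arc, a component $Z$, and six components for each literal $\ell$:
\begin{align*}
[\mathrm{root}]&\leftarrow\neg Z,\\
[\nu]&\leftarrow\textstyle\bigvee_{\varepsilon\text{ enters }\nu}[\varepsilon] &&\text{for the other nodes,}\\
[\varepsilon]&\leftarrow[\nu]\wedge X_\ell &&\text{if $\varepsilon$ leaves the test $\nu$ with label $\ell$,}\\
[\varepsilon]&\leftarrow[\nu]\wedge\neg[\varepsilon'] &&\text{if $\varepsilon,\varepsilon'$ are the arcs leaving the choice $\nu$,}
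\end{align*}
\begin{align*}
K_\ell&\leftarrow[\ell]\vee H_\ell, & J_\ell&\leftarrow K_\ell\wedge\neg X_\ell, & H_\ell&\leftarrow J_\ell\wedge\neg H_{\neg\ell},\\
W_\ell&\leftarrow K_\ell\wedge\neg[\ell], & B_\ell&\leftarrow H_\ell\vee W_\ell, & X_\ell&\leftarrow\neg X_{\neg\ell}\wedge\neg W_{\neg\ell},
\end{align*}
and $Z\leftarrow\bigvee_\ell B_\ell$. A disjunction of more than two terms stands for a chain of two-term disjunctions, whose intermediate values are further components. To update it is to update the chain in order. Thus $h$ has $O(m)$ components, each with at most two inputs, and it has no loop. We list $X_{z_1},\ldots,X_{z_n}$ first, so that $\pi$ is the projection on them.

Let $\beta(z)$ be the state in which $X_\ell=1$ for the literals true at $z$, and all other components are $0$. From $\beta(z)$, the nodes and arcs of some route at $z$ turn on one after another. Any route can occur. If it ends at ``stop'', the resulting state $\varphi(z)$ is fixed. If it ends at the sink $\ell$, then $X_\ell=0$, and the trajectory continues as follows:
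\begin{enumerate}
\item $K_\ell,J_\ell,H_\ell,B_\ell,Z$ turn on, in this order;
\item the route turns off, from the root to the sink;
\item $W_\ell$ turns on, $X_{\neg\ell}$ turns off, and $X_\ell$ turns on;
\item $J_\ell,H_\ell,K_\ell,W_\ell,B_\ell,Z$ turn off, in this order.
\end{enumerate}
The result is $\beta(z')$, where $z'$ is $z$ with $\ell$ made true. We call such a trajectory, from $\beta(z)$ to $\beta(z')$ or to $\varphi(z)$, a \emph{round}.

Each move of a round enables the next one and no other. Indeed, $H_\ell$ keeps $K_\ell$ on when $[\ell]$ falls; $W_\ell$ keeps $B_\ell$ on when $H_\ell$ falls; the $X$'s change only while all nodes are off and $K_{\neg\ell}=0$; and each long disjunction has at most one true term at a time. The one exception occurs just after a choice has turned on. Its two arcs are then the degrees of freedom, and turning on either of them disables the other.

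Put $\iota(x)=\varphi(z(x))$ if $x$ is fixed, and $\iota(x)=\beta(z(x))$ otherwise. From any $\beta(z)$, successive rounds correct the gates and lead deterministically to $\iota(x)$, without changing $x$. The description of routes therefore gives (C2), (C3) and (C4) for $h$. Condition (C1) follows from the next lemma, proved in Appendix \ref{app:reset}.

\begin{lemma}\label{lem:reset}
Every state of $h$ has a trajectory to some $\beta(z)$, or to $\varphi(z(x))$ for some fixed point $x$ of $f$.
\end{lemma}

\subsection{Inserting the wires}

To each component $j$ of $h$, attach a wire with input $j$. In the rules of $h$, replace every occurrence of $j$ by the output of its wire, except in the literals $\neg[\varepsilon']$ that link the two arcs of a choice. The resulting network $g$ has dimension $O(n+s)$ and at most two inputs per component.

By Lemma \ref{lem:wire}, a local cycle that meets a wire lies inside it. A cycle meeting no wire joins the two arcs of a choice by two negative edges. So all local cycles of $g$ are positive and of length at most $9$.

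For a state $y$ of $h$, let $\hat y$ be its extension in which the wire of each $j$ is in state $\omega_{y_j}$. The states $y$ and $\hat y$ have the same degrees of freedom. A move $y\to y'$ in component $j$ lifts to a trajectory from $\hat y$ to $\hat y'$: change $j$, then run its wire. Every state of $g$ reaches some $\hat y$ by Lemma \ref{lem:wire}. Hence (C1) and (C3) hold for $g$, with the states $\widehat{\iota(x)}$.

If $y\to y'$ belongs to a round, the lifted trajectory is deterministic after its first move. Indeed, until the output of the wire changes, the components of $h$ read the same values as in $\hat y$. The only exception is the other arc of the choice, when $j$ is an arc leaving a choice. That arc has value $0$ and target $0$, either because $j$ has just turned on, or because $j$ has just turned off and the choice node is off.

The trajectories of $g$ from $\widehat{\iota(x)}$ are therefore those of $h$ from $\iota(x)$, with each move subdivided. This gives (C2) and (C4), so $g$ simulates $f$. Finally, converting $g$ to an and-net leaves $\pi$ unchanged, since the components $X_\ell$ are conjunctive. This proves Theorem C.

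\section{Lower bounds and additional remarks}
\label{sec:addition}

\subsection{The dimension}

\begin{proof}[Proof of Theorem D, point 1]
Let $f(0)=(1,\ldots,1)$, and $f(x)=0$ for $x\neq0$. Its attractor is $\{0,e^1,\ldots,e^n\}$, with moves $0\leftrightarrow e^i$. Suppose that $g:\B^N\to\B^N$ simulates $f$ and has no local negative cycle, and let $A$ be its attractor. For $(0,c)\in A$, let $I(c)$ be the set of degrees of freedom of $(0,c)$ among $1,\ldots,n$. By (S2), these sets cover $\{1,\ldots,n\}$.

Let $i,j\in I(c)$ be distinct. Then $(e^i,c)\in A$, and by (S2) $j$ is not a degree of freedom of this state. So $\G(g)(0,c)$ has an edge $i\to j$. Three elements of $I(c)$ would thus form a local triangle, which is negative by Lemma \ref{lem:sign}. Hence $|I(c)|\leqslant2$, and $2^{N-n}\geqslant n/2$.
\end{proof}

\subsection{Networks whose local cycles are positive loops}

The counting step below is the parity argument of Richard \cite{Ric15}. We apply it after removing the loops in a way that depends on the initial state.

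\begin{proof}[Proof of Theorem D, point 2]
By translation, assume that the initial state is $0$. Let $f^0_i(x)$ be the value of $f_i$ at $x$ with $x_i$ replaced by $0$, and put $\delta(x)=f^0(x)+x$. An \emph{$I$-subcube} is obtained by fixing the coordinates outside $I$. We claim that, on every $I$-subcube $\kappa$, the map $x\mapsto\delta_I(x)=(\delta_i(x))_{i\in I}$ is a bijection onto $\B^I$.

We argue by induction on $|I|$, the case $I=\varnothing$ being trivial. Let $\lambda(v)$ be the number of preimages of $v\in\B^I$ in $\kappa$. For $j\in I$, the induction hypothesis on the two halves of $\kappa$ gives $\lambda(v)+\lambda(v+e^j)=2$. So either $\lambda$ is constantly $1$, or all values of $\delta_I$ on $\kappa$ have weights of the same parity.

Let $z\in\kappa$ vanish on $I$. For distinct $i,j\in I$, the functions $f^0_i$ and $f_i$ agree at $z$ and at $z+e^j$. Since the only cycles of $\G(f)(z)$ are loops, some $j\in I$ has no edge to $I\setminus\{j\}$. As $f^0_j$ does not depend on $x_j$, we get $\delta_I(z+e^j)=\delta_I(z)+e^j$. Both parities occur, and the claim follows.

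In particular $f^0$ has a fixed point $y$. Because $f$ has no negative loop, $f_i(x)\geqslant f^0_i(x)$, with equality when $x_i=0$. Hence $f(y)=y$.

Now let $x\leqslant y$ coordinatewise, with $x\neq y$, and let $I=\{i:x_i<y_i\}$. Since $\delta_I(y)=0$, the claim gives $\delta_I(x)\neq0$. Thus $f_i(x)=f^0_i(x)=1$ for some $i\in I$, and $x\to x+e^i$ is a move towards $y$. Repeating this from $x=0$ gives the required trajectory.
\end{proof}

\subsection{Remarks on Theorem C}

Two inputs per component are necessary. With at most one input, every cycle of $\G(f)$ is local, so a cyclic attractor forces a local negative cycle by point 1 of Theorem \ref{th:known}.

The linear bound is also optimal in the worst case. There are $2^{(n-1)2^n}$ networks whose asynchronous dynamics contains a given Hamiltonian cycle. By (S2), each of them is determined by any network simulating it. There are at most $(2N+1)^{2N}$ and-nets of dimension $N$ with at most two inputs per component. Hence some $f$ needs $N=\Omega(2^n)$, whereas every $f$ has a circuit with $O(2^n)$ gates \cite{Weg87}.

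Finally, the Gray code has a circuit of size $O(n)$. So there are and-nets of arbitrarily large dimension $N$, with two inputs per component and no local negative cycle, whose only attractor is an attractive cycle of length $2^{\Omega(N)}$.

\section{Conclusion}

Up to projection, forbidding local negative cycles tells us nothing about attractors. This remains true for and-nets with two inputs per component, and hence for every class containing them, such as the nested canalyzing networks mentioned in \cite{Rue17}. For general networks, the change occurs exactly between positive loops and positive cycles of length $2$. The number of extra components needed in the worst case lies between $\log_2n-1$ and $\lceil\log_2n\rceil+7$.

Two constants for and-nets are not determined here. The least dimension in Theorem A lies between $6$ and $12$, by point 5 of Theorem \ref{th:known}. The least bound on the length of local cycles in Theorem C lies between $2$ and $9$.

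\appendix

\section{Proof of Lemma \ref{lem:moddyn}}
\label{app:module}

\begin{description}
\item[Point 1.] The targets of $(t_0,t_1,t_2,t_3)$ are $(1,0,0,0)$ at $\rho_0$ when $p=0$, and $(0,1,1,0)$ at $\rho_1$ when $p=1$. These are their values, and the other components are stable too. Since $r=0$ in both states, $q$ plays no role.

\item[Point 2.] Let $S_i$ denote turning on $t_i,u_i,v_i,w_i$ in this order, and $R_i$ turning off $t_i,u_i,w_i,v_i$ in this order. For $i=3$, insert $r$ after $t_3$. The two trajectories are
\[
S_1,R_0,S_2,o\quad(p=1),\qquad\qquad R_1,S_3,R_2,S_0,R_3,o\quad(p=0,\ q=1).
\]
Along both, $u_{i+2}=0$ whenever $t_i=1$. So once $t_i$ has changed, the rest of its cell follows one component at a time, in the stated order. It remains to follow the targets of the $t_i$ and of $o$.

In the first trajectory, $t_1$ has target $1$ throughout. The target of $t_3$ is $0$, because $w_0\vee v_1$ stays $1$. The targets of $t_0,t_2,o$ change once each, at the last move of $S_1,R_0,S_2$ respectively.

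In the second, $t_1$ has target $0$ throughout. The target of $t_3$ changes at the last moves of $R_1$ and of $S_0$. The targets of $t_2,t_0,o$ change once each, at the last move of $S_3,R_2,R_3$ respectively. Here we use that $v_2=1$ when $w_1$ falls, $v_3=1$ when $w_2$ falls, and $v_0=1$ when $w_3$ falls. Both trajectories are therefore deterministic.

\item[Point 3.] Update $w_i,v_i,w_i$ in every cell, so that $u_i,v_i,w_i$ share a value $Y_i$. To \emph{refresh} cell $i$, update $t_i$, then $r$ if $i=3$, then $u_i,w_i,v_i,w_i$. This performs the corresponding assignment among
\begin{align*}
Y_0&\leftarrow\neg Y_1\wedge\neg Y_2, & Y_1&\leftarrow p\wedge\neg Y_3,\\
Y_2&\leftarrow\neg Y_3\wedge\neg Y_0, & Y_3&\leftarrow q\wedge\neg Y_0\wedge\neg Y_1.
\end{align*}
If $p=0$ and $q=1$, refresh cells $1,3,2,0,3$. This gives successively $Y_1=0$, $Y_3=\neg Y_0$, $Y_2=0$, $Y_0=1$, $Y_3=0$.

If $p=1$, first refresh cells $1,2,0,3$. If $Y_3$ was $0$, then $Y_1$ becomes $1$. If $Y_3$ was $1$, then $Y_1$ and $Y_2$ become $0$, and $Y_0$ becomes $1$. Either way $Y_3$ ends at $0$. Refreshing cells $1,0,2,3$ then gives $(Y_0,Y_1,Y_2,Y_3)=(0,1,1,0)$.

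In both cases the last refresh of each cell leaves $t_i=Y_i$, and $r=0$. Updating $o$ gives $\rho_p$.
\end{description}

\section{Proof of Lemma \ref{lem:reset}}
\label{app:reset}

\begin{description}
\item[Some $H_\ell$ or $W_\ell$ is $1$.] Update the $B$'s and $Z$, which gives $Z=1$. Update the nodes and arcs in topological order, so that they all become $0$. Then treat each pair of opposite literals as follows.

Update its two components $H$ one after the other. At least one is now $0$, and we name the literals so that $H_{\neg\ell}=0$. Updating $K_{\neg\ell},J_{\neg\ell},W_{\neg\ell}$ sets them to $0$. Next update $K_\ell,W_\ell,X_{\neg\ell},X_\ell$. Now $X_\ell\neq X_{\neg\ell}$. Moreover, if $K_\ell=1$, then $W_\ell=1$ and hence $X_\ell=1$. So updating $J_\ell,H_\ell,K_\ell,W_\ell$ sets all four to $0$.

When all pairs have been treated, update the $B$'s and $Z$. The result is a state $\beta(z)$.

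\item[All $H_\ell$ and $W_\ell$ are $0$.] Update $X_{\neg\ell}$ and then $X_\ell$ in each pair. They become opposite, and so encode some $z\in\B^m$. Update the $B$'s and $Z$, which gives $Z=0$. Then update the nodes and arcs in topological order. At a choice that is on, updating its two arcs in succession leaves exactly one of them on. Hence the nodes and arcs that are on form a route at $z$.

If this route ends at a sink $\ell$, then $X_\ell=0$. We can turn on $K_\ell,J_\ell,H_\ell$, and the first case applies. If it ends at ``stop'', then $z=z(x)$ for a fixed point $x$ of $f$. Updating the $K$'s and then the $J$'s gives $\varphi(z(x))$.
\end{description}

\end{document}
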